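# Incidences, tilings, and words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pylyavskyy and Skopenkov showed that spheres, orientable surfaces, generalized gropes, and simplicial complexes prove strictly increasing classes of real incidence theorems, and that some true theorems lie outside all four. We give a short self-contained proof. One construction turns an implication between two group words into an incidence theorem. Applied to $xyx^{-1}y^{-1}=1$, to $x^3=1\Rightarrow x=1$, and to $x^4=1\Rightarrow x^2=1$, it separates the four classes.

## 1. Introduction

Many incidence theorems can be proved by multiplying Menelaus relations over the faces of a triangulated surface. The method is due to Richter-Gebert [RG] and was developed by Fomin and Pylyavskyy [FP]. Pylyavskyy and Skopenkov [PS] made it into a formal proof system, admitted complexes other than surfaces, and showed how the power of the system grows with the class of complexes.

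The closest later work is by Izosimov [Iz], who determined when the theorem attached to a subdivided surface holds over a division ring. Kühne and Larson [KL] found a different obstruction to tilings, coming from commutative rings.

Here we reprove the hierarchy of [PS]. Instead of finding geometric theorems and then tiling them, we start from group words and obtain the theorems together with their tilings.

### 1.1 Quick Start

Throughout, $\mathbb K$ is an infinite field or the quaternions $\mathbb H$. *Points* and *lines* are the left subspaces of $\mathbb K^3$ of dimension one and two. The point spanned by $v$ is written $[v]$. The link between geometry and the group $\mathbb K^*$ is a single identity.

**Lemma 1.1** (Menelaus' theorem). *Let $u,v,w$ be a basis of $\mathbb K^3$ and let $x,y,z\in\mathbb K^*$. The three distinct points $[u-xv]$, $[v-yw]$, $[w-zu]$ are collinear if and only if $xyz=1$.*

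*Proof.* We have
$$(u-xv)+x(v-yw)+xy(w-zu)=(1-xyz)\,u.$$
If $xyz=1$, this is a linear dependence. Otherwise the span of the three vectors contains $u$, and hence also $v$ and $w$. ∎

So one collinearity expresses a relation $xyz=1$, and a triangulated disc expresses a longer relation. With one disc for a hypothesis and another for a conclusion, we can express an implication.

### 1.2 Contributions

We prove the main result of [PS, Section 1.2]. The classes in it are defined in Section 2.2.

**Theorem 1.2** (Pylyavskyy–Skopenkov). *For every infinite field $\mathbb F$,*
$$\mathrm{Sphere}\subseteq\mathrm{Surface}\subseteq\mathrm{Grope}(\mathbb F)\subseteq\mathrm{Complex}(\mathbb F)\subseteq\mathrm{True}(\mathbb F).$$
*For $\mathbb F=\mathbb R$, all four inclusions are strict. For $\mathbb F=\mathbb C$, the first and the last are strict.*

The separating theorems are as follows.

| Inclusion | The theorem expresses | It fails over | Proposition |
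|---|---|---|---|
| first | $xyx^{-1}y^{-1}=1$ | $\mathbb H$ | 5.2 |
| second | $x^3=1\Rightarrow x=1$ | $\mathbb C$ | 4.1 |
| third | $x^4=1\Rightarrow x^2=1$ | $\mathbb Q(i)$ | 4.2 |
| fourth | $2s=0\Rightarrow s=0$ | $\mathbb F_2(t)$ | 3.2 |

The first three rows all come from Lemma 2.6. That lemma replaces the three separate configurations and tilings of [PS], including the computer-assisted case analysis for Pappus' theorem. It produces simplicial complexes directly, so the subdivision of labeled $\Delta$-complexes is not needed. In addition, Lemma 1.1 merges the three master theorems of [PS] into one, without affine charts or homotheties. Gropes are handled by exhibiting a 2-cycle, and spheres without shellability.

Several ideas are borrowed.

- From [PS] come the strategy of changing the scalars, the role of elements of orders 3 and 4, and the whole argument for the fourth row.
- Connections are used in [PS] and [Iz]. The latter already shows that every triangulated torus gives a theorem that fails over $\mathbb H$.
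- The vectors $u-xv$ are the standard representation of gain graphs [Do, Za].
- Our complexes are triangulated presentation complexes. Encoding presentations by point configurations is familiar in matroid theory; see, e.g., [KY].

We do not reprove that Pappus' theorem itself has a tiling proof, since Theorem 1.2 does not require it. The equalities over $\mathbb C$ conjectured in [PS] are not addressed.

### 1.3 Organization of the paper

Section 2 recalls the definitions, proves the inclusions, and gives the construction. Strictness is proved in Sections 3, 4.1, and 5. Section 4.2, which Theorem 1.2 does not use, recovers the two further comparisons of $\mathbb R$ with $\mathbb C$ listed in [PS, Section 1.2].

We use three elementary facts.

- **(A)** Let $t$ range over the center of $\mathbb K$, which is infinite. By the Vandermonde determinant, no three of the points $[(1,t,t^2)]$ are collinear, and no three of the lines $x+ty+t^2z=0$ are concurrent. In particular, some point avoids any given finite set of lines, and dually.
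- **(B)** The group $\mathbb F_q(t)^*$ embeds in $\mathbb C^*$, and for $q=2,3$ it embeds in $\mathbb R^*$. Indeed, by unique factorization we can send the monic irreducible polynomials to distinct primes, and $\mathbb F_q^*$ isomorphically to the $(q-1)$-th roots of unity.
- **(C)** The roots of unity in $\mathbb Q(i)$ are $\pm1$ and $\pm i$.

## 2. Foundations

Sections 2.1 and 2.2 restate the definitions of [PS] in condensed form.

### 2.1 Incidence theorems

Let $M$ be an $m\times n$ matrix with entries $0,\pm1$. A *realization* of $M$ consists of points $P_1,\dots,P_m$ and lines $L_1,\dots,L_n$, not necessarily distinct, with $P_i\in L_j$ when $M_{ij}=1$ and $P_i\notin L_j$ when $M_{ij}=-1$. The *incidence theorem* with matrix $M$ says that $P_1\in L_1$ in every realization. It may be true or false, depending on $\mathbb K$.

### 2.2 Tiling proofs

A *complex* is a finite two-dimensional simplicial complex. A *connection* on it, with values in a group $G$, assigns to each oriented edge $ab$ an element $U(ab)\in G$, with $U(ba)=U(ab)^{-1}$. The *holonomy* of an edge path is the ordered product of these elements along it. A face is *flat* if the holonomy of its boundary is $1$; the starting vertex and the direction do not matter.

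A face *can be excised over $G$* if every connection that is flat on all other faces is flat on it too. This property passes from $G$ to its subgroups.

**Definition 2.1** (Elementary proof). An *elementary proof of $P_i\in L_j$ from $M$* is a labeled complex. Each vertex or edge $\sigma$ has a row index $p(\sigma)$, each edge or face $\tau$ has a column index $l(\tau)$, and the following conditions hold.

- **(0)** Exactly one pair of an edge $e$ and a face $f\supset e$ has $p(e)=i$ and $l(f)=j$. We call $e$ and $f$ *marked*.
- **(+1)** $M_{p(\sigma)l(\tau)}=1$ if $\tau$ is an edge and $\sigma\subseteq\tau$, or if $\sigma$ is an edge of a face $\tau$ and $(\sigma,\tau)\ne(e,f)$.
- **(−1)** $M_{p(\sigma)l(\tau)}=-1$ if $\tau$ is an edge, $\sigma\not\subseteq\tau$, and some face contains both.

**Definition 2.2** (Tiling proof). A *tiling proof* of the theorem with matrix $M$ has two stages.

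1. *Auxiliary constructions.* Append finitely many rows and columns, one at a time. Each has either two entries $1$ and zeros elsewhere, or all entries $-1$.
2. *Case distinction.* Replace the zeros by $\pm1$ in all possible ways. Each resulting matrix $N$ must satisfy one of the following:
   - $N_{11}=1$;
   - up to permutations of rows and columns, $N$ has a submatrix $\left(\begin{smallmatrix}-1&1&*\\1&1&1\\1&1&-1\end{smallmatrix}\right)$;
   - for some entry $N_{ij}=-1$, an elementary proof of $P_i\in L_j$ from $N$ is supplied.

An elementary proof of $P_1\in L_1$ from $M$ gives a tiling proof: skip the first stage and use it in every case with $N_{11}=-1$.

**Definition 2.3** (Generalized grope). A *grope over $\mathbb F^*$* is obtained from a $\Delta$-triangulated closed orientable surface by zero or more steps of the following kind. Delete an open face $f$. Then attach a $\Delta$-triangulated compact orientable surface $S$ with connected boundary, by a simplicial covering $\partial S\to\partial f$ of degree $k>1$. The degree must be such that $x^k=1$ implies $x=1$ in $\mathbb F^*$.

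Over $\mathbb R^*$, the permitted degrees are the odd integers $k>1$.

A theorem belongs to $\mathrm{Sphere}$, $\mathrm{Surface}$, or $\mathrm{Grope}(\mathbb F)$ if it has a tiling proof whose complexes are all spheres, closed orientable surfaces, or gropes over $\mathbb F^*$, respectively. It belongs to $\mathrm{Complex}(\mathbb F)$ if it has a tiling proof whose marked faces can all be excised over $\mathbb F^*$. It belongs to $\mathrm{True}(\mathbb F)$ if it is true over $\mathbb F$.

### 2.3 Master Theorem

**Theorem 2.4** (Master theorem; cf. [RG, FP, PS]). *An incidence theorem is true over $\mathbb K$ whenever it has a tiling proof whose marked faces can all be excised over $\mathbb K^*$.*

*Proof.* First take an elementary proof of $P_i\in L_j$ whose marked face can be excised, and a realization of its matrix. Write $P_\sigma$ for $P_{p(\sigma)}$ and $L_\tau$ for $L_{l(\tau)}$. For each vertex $a$, choose $v_a$ with $P_a=[v_a]$.

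Let $abc$ be a face. The line $L_{ca}$ contains $P_a$ but not $P_b$, and $L_{ab}$ contains both but not $P_c$. So $v_a,v_b,v_c$ is a basis. The point $P_{ab}$ lies on $L_{ab}$ and off the other two sides, so
$$P_{ab}=[v_a-U(ab)\,v_b] \tag{1}$$
for a unique $U(ab)\in\mathbb K^*$, and $U(ba)=U(ab)^{-1}$. Put $U=1$ on edges lying in no face.

By (+1) and Lemma 1.1, all unmarked faces are flat. Hence the marked face is flat, and its three edge points are collinear. They are distinct, two lie on $L_j$, and the third is $P_i$. Thus $P_i\in L_j$.

Now take a tiling proof and any realization of $M$. The auxiliary constructions can be carried out, using intersections, joins, and (A). The actual incidences of the enlarged configuration form one of the matrices $N$. This $N$ cannot contain the submatrix of Definition 2.2, which would give two distinct lines through two distinct points. It cannot satisfy the third alternative either, by the preceding paragraph. Therefore $N_{11}=1$. ∎

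If $G$ is abelian, a connection extends to a homomorphism $U$ from integer 1-chains to $G$. A face $f$ is then flat exactly when $U(\partial f)=1$.

**Lemma 2.5.** *Every face of a grope can be excised over any abelian group having no nontrivial $k$-torsion for each degree $k$ used in the construction. In particular, every face of a closed orientable surface can be excised over any abelian group.*

*Proof.* There is an integer 2-cycle in which the coefficient of every face is, up to sign, a possibly empty product of the degrees. For a surface, take the sum of the coherently oriented faces. When $f$ is replaced by $S$, orient $S$ so that $\partial S=k\,\partial f$ as chains. Then replace the cycle $cf+z$, where $z$ omits $f$, by the cycle $cS+kz$.

Suppose all faces but $f_0$ are flat, and let $c_0$ be the coefficient of $f_0$. Applying $U$ to the boundary of the cycle gives $U(\partial f_0)^{c_0}=1$. Hence $U(\partial f_0)=1$. ∎

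The first two inclusions in Theorem 1.2 hold by definition. The third follows from Lemma 2.5 and the fourth from Theorem 2.4.

### 2.4 Theorems from words

Let $a_0a_1\dots a_{d-1}a_0$ be a closed edge path in a simple graph, with $d\ge3$; vertices and edges may repeat. Its *cap* has new vertices $b_0,\dots,b_{d-1},o$ and the faces
$$b_ia_ia_{i+1},\qquad b_ia_{i+1}b_{i+1},\qquad b_ib_{i+1}o\qquad(i\bmod d).$$
Each $b_i$ is joined to just two old vertices, and they are distinct. So repetitions in the path identify no new simplices, and the cap is a triangulated disc attached along the path. The boundaries of its faces, oriented as written, add up to the path. Call $b_{d-1}a_{d-1}a_0$ the *last face*.

Let $r$ and $w$ be words in $x^{\pm1},y^{\pm1}$, with $w$ nonempty. For each of the letters $x,y$ that occurs, take an oriented 3-cycle, and join these cycles at one vertex. Then $r$ and $w$ spell closed paths from that vertex. Let $X(r,w)$ be the complex obtained by capping both paths. The empty word, written $1$, gets no cap. Mark the last face of the cap of $w$ and one of its edges.

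Label $X(r,w)$ by bijections $p$ and $l$, with $p=1$ on the marked edge and $l=1$ on the marked face. Let $M$ have the entries prescribed by (+1) and (−1), and zeros elsewhere. The prescriptions do not conflict because $p$ and $l$ are injective. Denote the theorem with this matrix by $T(r,w)$. By construction, $X(r,w)$ is an elementary proof of its conclusion.

**Lemma 2.6** (Word lemma). *Consider the statement that $r(x,y)=1$ implies $w(x,y)=1$ for all $x,y\in\mathbb K^*$.*

*(a) If it holds and $\mathbb K$ is a field, then the marked face of $X(r,w)$ can be excised over $\mathbb K^*$.*

*(b) If it fails, then $T(r,w)$ is false over $\mathbb K$.*

*Proof.* (a) Let $U$ be flat on all unmarked faces, and let $x,y$ be the holonomies of the 3-cycles. Multiplying over the faces of each cap shows that $r(x,y)=1$ and that the marked face has holonomy $w(x,y)$. So that face is flat.

(b) Choose $x,y$ with $r(x,y)=1$ and $w(x,y)\ne1$. Choose a connection on the 3-cycles with these holonomies. Extend it to each cap as follows. For $0\le i<d$, let $g_i$ be the holonomy of $a_0\dots a_i$, so that $g_0=1$. Put
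$$U(b_ia_i)=U(b_{i-1}a_i)=g_i,$$
and put $U=1$ on edges between new vertices.

Faces of the second and third types are flat. The face $b_ia_ia_{i+1}$ has holonomy $g_iU(a_ia_{i+1})g_{i+1}^{-1}$, with indices modulo $d$. This equals $1$ for $i<d-1$, and equals the holonomy of the whole path for $i=d-1$. So the marked face is the only face of $X(r,w)$ that is not flat.

By (A), choose points $P_a=[v_a]$ for the vertices, no three collinear. Put $L_{ab}=P_aP_b$ and define $P_{ab}$ by (1). For each face, take the line through the points of two of its edges. For the marked face, use its two unmarked edges.

In a face $abc$, the points $P_c,P_{bc},P_{ca}$ have nonzero $v_c$-coordinate, so they are off $L_{ab}$. This gives (−1). Condition (+1) holds by construction and Lemma 1.1. Thus we have a realization of $M$. Since the marked face is not flat, Lemma 1.1 gives $P_1\notin L_1$. ∎

The same construction with $U\equiv1$ realizes $M$ over every $\mathbb K$, so none of the theorems $T(r,w)$ is vacuous.

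## 3. Complex geometry

For the last inclusion we follow [PS].

**Example 3.1** (Fano axiom). Take points $A,B,C,D,E,F,O$ and seven lines
$$ABD,\quad BCE,\quad CAF,\quad CDO,\quad AEO,\quad BFO,\quad DEF,$$
each containing the points in its name. Assume $A,D\notin BCE$, and $B,E\notin CAF$, and $C,E\notin ABD$. Then $D\in CAF$.

**Proposition 3.2.** *For $\mathbb F=\mathbb R$ and $\mathbb F=\mathbb C$, this theorem lies in $\mathrm{True}(\mathbb F)$ but not in $\mathrm{Complex}(\mathbb F)$.*

*Proof.* Over any field, the assumptions allow coordinates in which $A,B,C$ are the basis points, $E=(0:1:1)$, and $D=(1:s:0)$. Then $O=(1:s:s)$ and $F=(1:0:s)$. The determinant of $D,E,F$ is $2s$, and the conclusion says $s=0$. So the theorem is true over $\mathbb R$ and $\mathbb C$, while $s=1$ refutes it over $\mathbb F_2(t)$.

By (B), a face that can be excised over $\mathbb R^*$ or $\mathbb C^*$ can be excised over $\mathbb F_2(t)^*$. So by Theorem 2.4, every theorem in $\mathrm{Complex}(\mathbb F)$ is true over $\mathbb F_2(t)$. ∎

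## 4. Real geometry

Let $\omega=e^{2\pi i/3}$.

### 4.1 Generalized gropes

**Proposition 4.1.** *The theorem $T(x^3,x)$ lies in $\mathrm{Grope}(\mathbb R)$ but not in $\mathrm{Surface}$.*

*Proof.* The cap of $x$, together with an extra face filling the 3-cycle, is a sphere. Deleting that face and attaching the cap of $x^3$ is a grope step of degree $3$. So $X(x^3,x)$ is a grope over $\mathbb R^*$.

Every theorem in $\mathrm{Surface}$ is true over $\mathbb C$, by Lemma 2.5 and Theorem 2.4. But $T(x^3,x)$ is false over $\mathbb C$, by Lemma 2.6(b) with $x=\omega$. ∎

**Proposition 4.2.** *The theorem $T(x^4,x^2)$ lies in $\mathrm{Complex}(\mathbb R)$ but not in $\mathrm{Grope}(\mathbb R)$.*

*Proof.* For real $x$, the equation $x^4=1$ implies $x^2=1$. So Lemma 2.6(a) gives the first claim.

Gropes over $\mathbb R^*$ use only odd degrees, and $\mathbb Q(i)^*$ has no odd torsion by (C). Hence every theorem in $\mathrm{Grope}(\mathbb R)$ is true over $\mathbb Q(i)$, by Lemma 2.5 and Theorem 2.4. But $T(x^4,x^2)$ is false over $\mathbb Q(i)$, by Lemma 2.6(b) with $x=i$. ∎

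### 4.2 Two complements

The first example below is a variant of one in [PS, Section 4.4]. The second, with its argument, is from [PS, Section 4.3].

**Proposition 4.3.** *Some theorem true over both $\mathbb R$ and $\mathbb C$ lies in $\mathrm{Complex}(\mathbb R)$ but not in $\mathrm{Complex}(\mathbb C)$.*

*Proof.* Combine the hypotheses of Example 3.1 and of $T(x^3,x)$, letting them share only the point and the line of the conclusion. The first part makes the theorem true over $\mathbb R$ and $\mathbb C$. The second puts it in $\mathrm{Complex}(\mathbb R)$.

Both parts have counterexamples over $\mathbb F_4(t)$, which has characteristic $2$ and an element of multiplicative order $3$. A linear map takes any non-incident point–line pair to any other, so the two counterexamples can be combined. By (B) and Theorem 2.4, the theorem is not in $\mathrm{Complex}(\mathbb C)$. ∎

**Example 4.4** (Hesse configuration). Take nine distinct points $P_{jk}$, indexed by $\mathbb F_3^2$, such that every affine line of $\mathbb F_3^2$ indexes a collinear triple. Then $P_{00}\in P_{01}P_{10}$. (Two points are declared distinct by adding a line through one that misses the other.)

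**Proposition 4.5.** *This theorem is true over $\mathbb R$, false over $\mathbb C$, and not in $\mathrm{Complex}(\mathbb R)$.*

*Proof.* The Sylvester–Gallai theorem (see [GT]) says that for a finite non-collinear set in the real projective plane, some line contains exactly two of its points. So over $\mathbb R$ the nine points are collinear.

Over $\mathbb C$, take a basis $e_0,e_1,e_2$, indexed modulo $3$. By Lemma 1.1, the points $P_{jk}=[e_j-\omega^ke_{j+1}]$ form a counterexample.

Over $\mathbb F_3(t)$, the points $(1:j:k)$ form a counterexample. The last claim now follows from (B) and Theorem 2.4. ∎

## 5. Noncommutative geometry

It remains to separate spheres from surfaces. The next lemma is classical; see [PS, Section 5] and [Iz, Section 3] for other proofs. We use the tree and dual graph familiar from von Staudt's proof of Euler's formula.

**Lemma 5.1.** *Every face of a triangulated sphere can be excised over any group.*

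*Proof.* Given a connection $U$, choose a rooted spanning tree. Let $g(a)$ be the holonomy of the tree path from the root to $a$. Replacing $U(ab)$ by $g(a)U(ab)g(b)^{-1}$ does not change which faces are flat, and it makes $U=1$ on the tree.

Draw the edges of the dual graph that cross edges with $U\ne1$. They form a forest, because a cycle of them would be a Jordan curve separating two vertices while missing the spanning tree.

If some face is not flat, this forest has an edge, and hence at least two leaves. A leaf is a face with exactly one edge on which $U\ne1$, so it is not flat. Thus the number of non-flat faces is never one. ∎

**Proposition 5.2.** *The theorem $T(1,xyx^{-1}y^{-1})$ lies in $\mathrm{Surface}$ but not in $\mathrm{Sphere}$.*

*Proof.* Its complex is a disc attached to a wedge of two circles along their commutator, which is a torus.

Every theorem in $\mathrm{Sphere}$ is true over $\mathbb H$, by Lemma 5.1 and Theorem 2.4. But this theorem is false over $\mathbb H$, by Lemma 2.6(b) with $x=\mathbf i$ and $y=\mathbf j$. ∎

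Propositions 5.2, 4.1, 4.2, and 3.2 make the four inclusions strict over $\mathbb R$. Propositions 5.2 and 3.2 make the first and last strict over $\mathbb C$. This completes the proof of Theorem 1.2.
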